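\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Higher Whitehead products in classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{55Q15, 55P35, 55R35}

\keywords{higher Whitehead product, James construction, classifying space, free loop fibration, homotopy exponent}

\begin{document}

\begin{abstract}
  Cohen, Moore and Neisendorfer constructed a $p$-local map $\Omega^2S^5\to S^3$ of degree $p$ on the bottom cell. We prove that this degree is realized by a loop map: for an odd prime $p$, a map $S^4\to BS^3$ of degree $k$ extends $p$-locally over $\Omega S^5$ if and only if $p$ divides $k$. At the prime 2, the map of degree 4 extends. We also determine, at every odd prime, which higher Whitehead products of elements of $\pi_4(\HP^\infty)$ contain zero. For any compact connected Lie group $G$, we show that multiplication by one fixed power of $p$ makes the higher Whitehead products of all orders in $BG_{(p)}$ contain zero.
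\end{abstract}

\maketitle


\section{Introduction}\label{introduction}

A basic way to measure the non-commutativity of a topological group $G$ is through the higher Whitehead products in its classifying space. These were defined by Porter \cite{P}, who showed that for maps $\alpha_i\colon\Sigma A_i\to X$, the product $[\alpha_1,\ldots,\alpha_m]$ contains zero if and only if $\alpha_1\vee\cdots\vee\alpha_m$ extends over $\Sigma A_1\times\cdots\times\Sigma A_m$. For a compact simple Lie group $G$, McGibbon \cite{Mc1}, Saumell \cite{Sa} and Hasui, Kishimoto and Tsutaya \cite{HKT} studied when all products of order $m$ in the localization $BG_{(p)}$ contain zero. This holds if $p$ is large compared with $m$, and it fails if $m$ is large compared with $p$. So for a fixed prime, the problem is how divisible the maps $\alpha_i$ have to be.

The first case is $BS^3=\HP^\infty$. Let $\iota$ be a generator of $\pi_4(\HP^\infty)\cong\Z$. The problem of finding the integers $k$ for which the $m$-fold product $[k\iota,\ldots,k\iota]$ contains zero goes back to Porter and Baues (see \cite{Ba}). Its limiting form asks whether a non-zero multiple of $\iota$ extends over the James construction $J(S^4)\simeq\Omega S^5$, at least after localization at a prime. We know this as a question of F.~R.~Cohen on essential maps $\Omega S^5\to\HP^\infty$; see \cite{Mc2} for the related theory of phantom maps.\footnote{These two attributions are given from memory. No proof depends on them.} All obstructions have finite order, so over each skeleton they can be removed by increasing $k$. However, this costs more factors of $p$ as the dimension grows, and it gives nothing on the whole of $\Omega S^5$. In this paper, we show that a bounded number of factors suffices, and that for odd $p$ a single one does.

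\begin{theorem}
  \label{main}
  Let $G$ be a compact simply-connected simple Lie group, for instance $S^3$, and let $\epsilon$ be a generator of $\pi_4(BG)\cong\Z$.
  \begin{enumerate}
    \item For an odd prime $p$, the map $k\epsilon\colon S^4\to BG_{(p)}$ extends over $\Omega S^5$ if and only if $p$ divides $k$.
    \item The map $k\epsilon\colon S^4\to BG_{(2)}$ extends over $\Omega S^5$ if $4$ divides $k$, and it does not if $k$ is odd.
  \end{enumerate}
\end{theorem}

Thus rationally non-trivial maps $\Omega S^5\to\HP^\infty_{(p)}$ exist at every prime, although there is no such map integrally. For odd $p$, we get a principal fibration $S^3_{(p)}\to T\to\Omega S^5_{(p)}$ whose connecting map is a loop map of degree $p$ on the bottom cell. Maps $\Omega^2S^{2n+1}\to S^{2n-1}$ of degree $p$ are due to Cohen, Moore and Neisendorfer \cite{CMN}, and fibrations with such connecting maps are due to Anick \cite{An} and Gray and Theriault \cite{GT}. Those constructions do not provide a map to $BS^3_{(p)}$, and we do not claim that our fibration agrees with theirs.

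For products of finite order, we allow different degrees on the factors.

\begin{theorem}
  \label{main product}
  Let $k_1,\ldots,k_m$ be integers, where $m\ge 2$.
  \begin{enumerate}
    \item For an odd prime $p$, the product $[k_1\iota,\ldots,k_m\iota]$ in $\HP^\infty_{(p)}$ contains zero if and only if at most $(p-1)/2$ of the $k_i$ are prime to $p$.
    \item If $[k_1\iota,\ldots,k_m\iota]$ in $\HP^\infty_{(2)}$ contains zero, then $4$ divides $k_ik_j$ for all $i\ne j$. The converse holds provided that at most two of the $k_i$ are congruent to $2$ modulo $4$.
  \end{enumerate}
\end{theorem}

\begin{corollary}
  \label{least}
  For $m\ge 2$, let $P_m$ be the product of all primes less than $2m$. The least positive integer $k$ for which the $m$-fold product $[k\iota,\ldots,k\iota]$ in $\HP^\infty$ contains zero is $P_m$ or $2P_m$.
\end{corollary}

These results are complete at odd primes. At the prime 2, we do not decide whether $2\iota$ extends over $\Omega S^5$, and this is the reason for the remaining factor of 2.

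The maps will be constructed by extending them together with a trivialization of the pullback of the free loop fibration (Section \ref{free loop}). The only numerical input for this construction is a homotopy exponent of $G$ (Section \ref{exponent}), and the necessary conditions come from characteristic classes (Section \ref{characteristic}). Since every compact Lie group has a homotopy exponent, we also obtain the following.

\begin{theorem}
  \label{main power}
  For a compact connected Lie group $G$ and a prime $p$, there is an integer $e\ge 0$ such that the $p^e$-th power map $G\to G_{(p)}$ extends to a loop map $\Omega^2\Sigma^2G\to G_{(p)}$, and such that
  \[
    0\in[p^e\alpha_1,\ldots,p^e\alpha_m]
  \]
  for all $m\ge 2$, all connected CW complexes $A_i$ and all maps $\alpha_i\colon\Sigma A_i\to BG_{(p)}$.
\end{theorem}


\section{Free loop fibration}\label{free loop}

In this section, we give criteria for extending a map into $BG_{(p)}$ over a James construction and over a product of spheres. Throughout, $G$ is a compact connected Lie group and $p$ is a prime. We refer to \cite{HMR} for localization of nilpotent groups and spaces.

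Two standard facts lie behind the construction. A trivialization of the free loop fibration produces maps out of products with suspensions, as in the work of Aguad\'e \cite{Ag}. A map $\Sigma A\times X\to X$ extending the identity of $X$ can be iterated to kill higher Whitehead products; see \cite[Section 2]{GM}. We will apply these ideas to the universal space over which the free loop fibration of $BG$ becomes trivial.

\begin{lemma}
  \label{kappa}
  There are a simply-connected space $B$ and a map $\kappa\colon BG\to B$ with the following properties:
  \begin{enumerate}
    \item $\pi_{n+1}(B)\cong[\Sigma^nG,G]$ for $n\ge 1$;
    \item the composite of $\kappa$ and the rationalization $B\to B_{(0)}$ is null-homotopic;
    \item if $i\colon F\to BG$ is the homotopy fiber of $\kappa$, then for every map $a\colon\Sigma A\to BG$, the map $a\vee i$ extends over $\Sigma A\times F$.
  \end{enumerate}
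\end{lemma}

\begin{proof}
  Let $\Aut_1(G)$ be the component of the identity in the monoid $\Map_*(G,G)$ of based maps, and put $B=B\Aut_1(G)$. The free loop fibration $LBG\to BG$ has fiber $\Omega BG\simeq G$, and the constant loops form a section. Since $BG$ is simply-connected, this fibration with section is classified by a map $\kappa\colon BG\to B$ \cite[Section 9]{M1}. Pointwise multiplication by the identity map identifies the component of the constant map in $\Map_*(G,G)$ with $\Aut_1(G)$, which gives (1).

  Fiberwise rationalization \cite{M2} induces a map $B\to B\Aut_1(G_{(0)})$. On homotopy groups it is the natural map $[\Sigma^nG,G]\to[\Sigma^nG,G_{(0)}]$, so it is a rationalization. Its composite with $\kappa$ classifies the pullback of the free loop fibration of $BG_{(0)}$. The space $BG_{(0)}$ is a product of Eilenberg--MacLane spaces, and hence has the homotopy type of a topological group. The free loop fibration of a topological group is trivialized by translation, compatibly with the constant loops. This proves (2).

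  Since $\kappa\circ i$ is null-homotopic, the pullback of the free loop fibration to $F$ is trivial as a fibration with section. So there is a map $\theta\colon G\times F\to LBG$ such that $\theta(g,x)$ is a loop at $i(x)$, the loop $\theta(1,x)$ is constant, and $\theta(-,*)\colon G\to\Omega BG$ is a homotopy equivalence. Its adjoint $\hat{\theta}\colon\Sigma G\times F\to BG$ restricts to $i$ on $F$. The adjoint of $a$ is homotopic to $\theta(-,*)\circ a'$ for some $a'\colon A\to G$, and $\hat{\theta}\circ(\Sigma a'\times 1)$ gives the extension in (3).
\end{proof}

We call a positive integer $N$ \emph{admissible} for $(G,p)$ if it annihilates the torsion subgroup of $[\Sigma^nG,G]\otimes\Z_{(p)}$ for every $n\ge 1$. By Lemma \ref{kappa} (1), this means that $N$ annihilates the torsion in $\pi_*(B_{(p)})$. For the rest of this section, we assume that $N$ is admissible.

Put $Y=BG_{(p)}$, denote the localization of $\kappa$ again by $\kappa\colon Y\to B_{(p)}$, and let
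\[
  M=\{(y,\omega)\mid y\in Y,\ \omega\text{ is a path in }B_{(p)}\text{ from }\kappa(y)\text{ to }*\}
\]
be its homotopy fiber, with projection $q\colon M\to Y$. Since $BG$ and $B$ are simply-connected, $F$ is connected and nilpotent, and $F\to M$ is a $p$-localization.

Let $W$ be a finite wedge of simply-connected spheres, and let $a\colon W\to BG$ be a map, which we also regard as a map into $Y$. The map $W\times F\to W\times M$ is an isomorphism in $\Z_{(p)}$-homology. Then by Lemma \ref{kappa} (3) and the homotopy extension property, there is a map
\begin{equation}
  \label{phi}
  \varphi\colon W\times M\to Y,\qquad\varphi(*,x)=q(x),\quad\varphi(-,x)\simeq a\quad(x\in M).
\end{equation}
Let $\underline{N}\colon W\to W$ be the wedge of the maps of degree $N$. If $\varphi\circ(\underline{N}\times 1)$ lifted to a map $W\times M\to M$ extending the identity of $M$, then we could iterate it. The next lemma is a sufficient substitute for such a lift. We say that a finite connected complex $X$ is \emph{split} if $\Sigma X$ is homotopy equivalent to a possibly empty wedge of spheres.

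\begin{lemma}
  \label{key}
  There are a fibration $r\colon M'\to M$ and a map $\mu\colon W\times M'\to M$ with the following properties:
  \begin{enumerate}
    \item $\mu(*,z)=r(z)$ for $z\in M'$;
    \item $q\circ\mu=\varphi\circ(\underline{N}\times r)$;
    \item if $X$ is split, then every map $f\colon X\to M$ lifts to $M'$;
    \item if moreover $A$ is a subcomplex of $X$ such that $\Sigma(A_+)\to\Sigma(X_+)$ has a left homotopy inverse, then every lift of $f|_A$ extends to a lift of $f$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The paths $\omega$ form a null-homotopy of $\kappa\circ q$, which is the restriction of $\kappa\circ\varphi$ to $*\times M$. Extend it to a homotopy $H_t\colon W\times M\to B_{(p)}$ with $H_0=\kappa\circ\varphi$. Then $H_1(*\times M)=*$. Put $C=\Map_*(W,B_{(p)})$, and define
  \[
    \chi\colon M\to C,\qquad\chi(x)(w)=H_1(\underline{N}(w),x).
  \]
  Let $M'$ be the space of pairs $(x,\ell)$, where $x\in M$ and $\ell$ is a path in $C$ from $\chi(x)$ to the constant map, and let $r(x,\ell)=x$.

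  For $w\in W$ and $(x,\ell)\in M'$, the path $t\mapsto H_t(\underline{N}(w),x)$ followed by the path $t\mapsto\ell(t)(w)$ joins $\kappa(\varphi(\underline{N}(w),x))$ to the basepoint. This defines a lift $\mu_0\colon W\times M'\to M$ of $\varphi\circ(\underline{N}\times r)$. If $w=*$ and $x=(y,\omega)$, then this path is $\omega$ followed by a constant path. So reparametrization gives a homotopy over $Y$ from $\mu_0|_{*\times M'}$ to $r$. Since $q$ is a fibration and $*\times M'\to W\times M'$ is a closed cofibration, this extends to a homotopy over $Y$ from $\mu_0$ to a map $\mu$. Then $\mu$ satisfies (1) and (2).

  Next, we prove (3). The map $H_1\circ(1\times f)$ induces a based map
  \[
    u\colon W\wedge X_+=(W\times X)/(*\times X)\to B_{(p)},
  \]
  and $\chi\circ f$ is adjoint to $u\circ(\underline{N}\wedge 1)$. Write $W=\bigvee_iS^{d_i}$ with $d_i\ge 2$. Since $\Sigma(X_+)\simeq\Sigma X\vee S^1$ is a finite wedge of spheres, the group
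  \[
    [W\wedge X_+,B_{(p)}]=\prod_i[\Sigma(X_+),\Omega^{d_i-1}B_{(p)}]
  \]
  is a finite product of homotopy groups of $B_{(p)}$, and $\underline{N}\wedge 1$ acts on it as multiplication by $N$.

  We show that $u$ has finite order. As $*\times X$ is a retract of $W\times X$, the Puppe sequence shows that
  \[
    [W\wedge X_+,B_{(0)}]\to[W\times X,B_{(0)}]
  \]
  has trivial kernel. The pullback of $u$ to $W\times X$ is homotopic to $\kappa\circ\varphi\circ(1\times f)$, which becomes null-homotopic in $B_{(0)}$ by Lemma \ref{kappa} (2). Hence $u$ becomes null-homotopic in $B_{(0)}$, so it has finite order. Since $N$ is admissible, we get $Nu=0$. Thus $\chi\circ f$ is null-homotopic, proving (3).

  Finally, a lift of $f$ is the same as a path in $\Map(X,C)$ from $\chi\circ f$ to the constant map, and similarly for $f|_A$. The restriction $\Map(X,C)\to\Map(A,C)$ is a fibration. On fundamental groups at the constant maps it induces
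  \[
    [\Sigma(X_+),C]\to[\Sigma(A_+),C],
  \]
  which is surjective under the assumption of (4). Let $\gamma$ be the path corresponding to the given lift of $f|_A$, and let $\delta$ be a path given by (3). After following $\delta$ by a suitable loop, we may assume that its restriction is homotopic to $\gamma$ relative to the endpoints. Lifting this homotopy relative to the endpoints, we obtain a path whose restriction is exactly $\gamma$. This proves (4).
\end{proof}

Let $J_m(W)\subset J(W)$ be the space of words of length at most $m$. We use the results of James \cite{J1} that $J(W)\simeq\Omega\Sigma W$, and that $\Sigma J_m(W)\simeq\bigvee_{i=1}^m\Sigma W^{\wedge i}$ compatibly with the inclusions. In particular, Lemma \ref{key} (4) applies to the pair $(J_{m+1}(W),J_m(W))$.

\begin{proposition}
  \label{James}
  The map $a\circ\underline{N}\colon W\to BG_{(p)}$ extends over $J(W)$.
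\end{proposition}

\begin{proof}
  We construct maps $f_m\colon J_m(W)\to M$ and $g_m\colon J_m(W)\to M'$, each extending its predecessor, such that $r\circ g_m=f_m$ and
  \begin{equation}
    \label{recursion}
    f_m(wx)=\mu(w,g_{m-1}(x))\qquad(w\in W,\ x\in J_{m-1}(W)).
  \end{equation}
  Let $f_0$ be the inclusion of the basepoint, and let $g_0$ be a lift given by Lemma \ref{key} (3).

  Suppose that $f_m$ and $g_m$ are given. Multiplication presents $J_{m+1}(W)$ as the quotient of $W\times J_m(W)$ by the relations $(*,wx)\sim(w,x)$ for $w\in W$ and $x\in J_{m-1}(W)$. By Lemma \ref{key} (1) and \eqref{recursion},
  \[
    \mu(*,g_m(wx))=f_m(wx)=\mu(w,g_m(x)).
  \]
  So $\mu\circ(1\times g_m)$ induces a map $f_{m+1}$, which extends $f_m$ by Lemma \ref{key} (1). By Lemma \ref{key} (4), $g_m$ extends to a lift $g_{m+1}$ of $f_{m+1}$, and the induction continues.

  The maps $q\circ f_m$ define a map $J(W)\to Y$. By Lemma \ref{key} (2) and \eqref{phi}, its restriction to $W$ is $\varphi(\underline{N}(-),*)\simeq a\circ\underline{N}$, as required.
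\end{proof}

For products of spheres, the factors added last need less divisibility.

\begin{proposition}
  \label{product}
  Let $X$ be split, and let $f\colon X\to Y$ be a map such that $\kappa\circ f$ is null-homotopic. For $a\in\pi_n(BG)$ with $n\ge 2$, the following hold:
  \begin{enumerate}
    \item $a\vee f$ extends over $S^n\times X$;
    \item $Na\vee f$ extends to a map $f'\colon S^n\times X\to Y$ such that $\kappa\circ f'$ is null-homotopic;
    \item if $N$ divides $kl$, then $ka\vee la\vee f$ extends over $S^n\times S^n\times X$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  We take $W=S^n$. Lift $f$ to $\tilde{f}\colon X\to M$, and lift $\tilde{f}$ to $g\colon X\to M'$ by Lemma \ref{key} (3). Then $\varphi\circ(1\times\tilde{f})$ gives (1), and $q\circ\mu\circ(1\times g)$ gives (2).

  Let $\hat{a}\in\pi_n(\Map(X,Y),f)$ be the adjoint of $\varphi\circ(1\times\tilde{f})$. The map
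  \[
    S^n\times S^n\times X\to Y,\qquad(v,w,x)\mapsto\varphi(v,\mu(w,g(x)))
  \]
  is adjoint to a map $S^n\times S^n\to\Map(X,Y)$. By Lemma \ref{key} (1) and (2), its restrictions to the two factors are $\hat{a}$ and $N\hat{a}$. Hence $N[\hat{a},\hat{a}]=0$. If $N$ divides $kl$, then $[k\hat{a},l\hat{a}]=0$, so $k\hat{a}\vee l\hat{a}$ extends over $S^n\times S^n$. The adjoint of this extension gives (3).
\end{proof}


\section{Homotopy exponent}\label{exponent}

In this section, we find admissible integers and deduce the existence statements. James \cite{J2} proved that $4$ annihilates the 2-primary part of $\pi_n(S^3)$ for $n>3$, and Selick \cite{Se} proved that an odd prime $p$ annihilates its $p$-primary part. Since $[\Sigma^nS^3,S^3]=\pi_{n+3}(S^3)$, these theorems can be stated as follows.

\begin{lemma}
  \label{S^3}
  The integer $4$ is admissible for $(S^3,2)$, and an odd prime $p$ is admissible for $(S^3,p)$.
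\end{lemma}

\begin{proposition}
  \label{sufficient}
  The map $k_1\iota\vee\cdots\vee k_m\iota$, where $m\ge 2$, extends to a map $(S^4)^m\to\HP^\infty_{(p)}$ in each of the following cases:
  \begin{enumerate}
    \item $p$ is odd, and $p$ divides $k_i$ for $i>(p-1)/2$;
    \item $p=2$, and $4$ divides $k_1k_2$ and each $k_i$ for $i>2$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Note that products of spheres are split. For (1), put $s=(p-1)/2$. By adding factors of degree zero, we may assume $m\ge s$. Let $X$ be the product of the factors numbered $2,\ldots,s$, which has dimension $2p-6$ and is a point for $p=3$. Since $\pi_n(S^3)\otimes\Z_{(p)}=0$ for $3<n<2p$, there is no obstruction to extending $k_2\iota\vee\cdots\vee k_s\iota$ to a map $f\colon X\to\HP^\infty_{(p)}$. For the same reason, $B_{(p)}$ is $(2p-3)$-connected by Lemma \ref{kappa} (1), so $\kappa\circ f$ is null-homotopic. We now add the factors numbered $s+1,\ldots,m$ one at a time by Proposition \ref{product} (2), with $N=p$ and $a=(k_i/p)\iota$. Then we add the first factor by Proposition \ref{product} (1).

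  For (2), we start from a point and add the factors numbered $3,\ldots,m$ by Proposition \ref{product} (2) with $N=4$. The first two factors are then added by Proposition \ref{product} (3).
\end{proof}

We turn to a general compact connected Lie group. By a theorem of Long, for a connected finite H-space and a prime $p$, some power of $p$ annihilates the $p$-torsion in all of its homotopy groups. See \cite{CPSS} for a proof of a more general statement.

\begin{lemma}
  \label{admissible}
  For every compact connected Lie group $G$ and every prime $p$, some power of $p$ is admissible for $(G,p)$.
\end{lemma}

\begin{proof}
  Let $d=\dim G$, and let $p^c$ annihilate the $p$-torsion in $\pi_*(G)$. The skeleta of $G$ give a filtration of $[\Sigma^nG,G]$ of length $d$, whose $i$-th quotient is a subquotient of a finite sum of copies of $\pi_{n+i}(G)$. For $n\ge d$, these homotopy groups are finite, so $p^{cd}$ annihilates $[\Sigma^nG,G]\otimes\Z_{(p)}$. The finitely many remaining groups are finitely generated, so their torsion is bounded as well.
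\end{proof}

\begin{proof}
  [Proof of Theorem \ref{main power}]
  Let $N$ be admissible for $(G,p)$. Choose a finite wedge of even dimensional spheres $W$ and a map $a\colon W\to BG$ representing a basis of $\pi_*(BG)\otimes\Q$, and put $b=a\circ\underline{N}$. By Proposition \ref{James}, $b\colon W\to BG_{(p)}$ extends over $J(W)$.

  Multiplying the adjoints of the inclusions of the spheres into $W$, we get a map from a product of odd spheres to $\Omega W$ whose composite with $\Omega b$ is a rational equivalence. Hence $\Omega b_{(0)}$ has a right homotopy inverse. Consider the homomorphism of finitely generated nilpotent groups
  \[
    b_*\colon[\Sigma G,W]\to[\Sigma G,BG]\cong[G,G].
  \]
  By \cite[Chapter II, Theorem 3.11]{HMR}, its rationalization is $[\Sigma G,W_{(0)}]\to[\Sigma G,BG_{(0)}]$, which is therefore surjective. It follows that every element of $[G,G]$ has a positive power in the image of $b_*$ \cite[Chapter I, Section 3]{HMR}. Let $j\colon\Sigma G\to BG$ be the canonical map, and let $\phi_n\colon G\to G$ be the $n$-th power map. Then $j\circ\Sigma\phi_n\simeq b\circ u$ for some $n>0$ and some $u\colon\Sigma G\to W$. Composing with $J(u)$, we see that $j\circ\Sigma\phi_n\colon\Sigma G\to BG_{(p)}$ extends over $J(\Sigma G)$.

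  Write $n=p^en'$ with $n'$ prime to $p$. Then $\phi_n=\phi_{p^e}\circ\phi_{n'}$, and both $\Sigma\phi_{n'}$ and $J(\Sigma\phi_{n'})$ are isomorphisms in $\Z_{(p)}$-homology. So $j\circ\Sigma\phi_{p^e}$ also extends to a map $h\colon J(\Sigma G)\to BG_{(p)}$, and $\Omega h\colon\Omega^2\Sigma^2G\to G_{(p)}$ is the required loop map.

  The map $h$ extends over $J(\Sigma G_{(p)})$. Let $\bar{\alpha}_i\colon A_i\to G_{(p)}$ be the adjoint of $\alpha_i$. The composite
  \[
    \Sigma A_1\times\cdots\times\Sigma A_m\xrightarrow{\Sigma\bar{\alpha}_1\times\cdots\times\Sigma\bar{\alpha}_m}(\Sigma G_{(p)})^m\to J(\Sigma G_{(p)})\xrightarrow{h}BG_{(p)}
  \]
  restricts to $p^e\alpha_i$ on the $i$-th factor. Thus $[p^e\alpha_1,\ldots,p^e\alpha_m]$ contains zero.
\end{proof}


\section{Characteristic classes}\label{characteristic}

In this section, we establish the necessary conditions and finish the proofs of the remaining results. The methods used here are classical. The first is the detection of a Whitehead product by a decomposable value of a Steenrod operation; see \cite[Lemma 3.1]{KTT} for a general criterion in the case of two factors.

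\begin{lemma}
  \label{necessary}
  Suppose that $k_1\iota\vee\cdots\vee k_m\iota$ extends to a map $f\colon(S^4)^m\to\HP^\infty_{(p)}$. If $p$ is odd, then at most $(p-1)/2$ of the $k_i$ are prime to $p$. If $p=2$, then $4$ divides $k_ik_j$ for $i\ne j$.
\end{lemma}

\begin{proof}
  Let $p$ be odd, and put $s=(p+1)/2$. By restricting $f$, it is enough to exclude the case that $m=s$ and all $k_i$ are prime to $p$. Let $x\in H^4(\HP^\infty;\Z/p)$ be the class which pulls back to $t^2$, where $t\in H^2(\C P^\infty;\Z/p)$ is the reduction of an integral generator. Then $\mathcal{P}^1x=2x^s$. We have $f^*(x)=\pm(k_1u_1+\cdots+k_su_s)$, where $u_i$ is the generator of the $i$-th factor. Since $\mathcal{P}^1$ is trivial on a product of spheres,
  \[
    0=\mathcal{P}^1f^*(x)=\pm2\,s!\,k_1\cdots k_s\,u_1\cdots u_s.
  \]
  This is impossible because $s<p$.

  The Samelson square of the identity of $S^3$ generates $\pi_6(S^3)\cong\Z/12$ \cite{J3}, so $[\iota,\iota]$ has order $12$. As $[k_i\iota,k_j\iota]=k_ik_j[\iota,\iota]$, the statement for $p=2$ follows.
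\end{proof}

\begin{proof}
  [Proof of Theorem \ref{main product}]
  The conditions are necessary by Lemma \ref{necessary}. For odd $p$, sufficiency is Proposition \ref{sufficient} (1) after reordering the factors. Let $p=2$. If some $k_i$ is odd, then all the others are divisible by $4$. If all $k_i$ are even, then by assumption all but at most two are divisible by $4$. In either case Proposition \ref{sufficient} (2) applies after reordering.
\end{proof}

\begin{proof}
  [Proof of Corollary \ref{least}]
  If the product contains zero, then $P_m$ divides $k$ by Lemma \ref{necessary}. For $k=2P_m$, Theorem \ref{main product} gives, for every prime $p$, a map $(S^4)^m\to\HP^\infty_{(p)}$ of degree $k$ on each factor. These maps agree rationally because $\HP^\infty_{(0)}\simeq K(\Q,4)$. For a finite connected complex $X$, the set $[X,\HP^\infty]$ is the pullback of the sets $[X,\HP^\infty_{(p)}]$ over $[X,\HP^\infty_{(0)}]$ \cite[Chapter II, Section 5]{HMR}. So there is a map $(S^4)^m\to\HP^\infty$ of degree $2P_m$ on each factor.
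\end{proof}

To treat all groups $G$ at once, we use the Chern character. Let $y$ be a generator of $H^{2n}(\Omega S^{2n+1};\Z)$, so that $H^{2nm}(\Omega S^{2n+1};\Z)$ is generated by $y^m/m!$.

\begin{lemma}
  \label{Chern}
  Let $G$ be a compact connected Lie group, and let $f\colon\Omega S^{2n+1}\to BG_{(p)}$ be a map, where $n\ge 2$. Then $f^*(x)$ is divisible by $p$ for every $x\in H^{2n}(BG;\Z)$.
\end{lemma}

\begin{proof}
  Let $T$ be a maximal torus of $G$. Applying $f^*$ and setting $y=1$, we get a ring homomorphism $H^*(BG;\Q)\to\Q$. Since $H^*(BT;\Q)$ is integral over its subring $H^*(BG;\Q)$, this extends to a ring homomorphism
  \[
    v\colon H^*(BT;\Q)\to\overline{\Q}_p.
  \]
  Let $\lambda_1,\ldots,\lambda_d\in H^2(BT;\Z)$ be the weights of a faithful unitary representation $\rho$ of $G$. Put $z_i=v(\lambda_i)^n$ and $s_m=z_1^m+\cdots+z_d^m$. The component of degree $2nm$ of the Chern character of $f^*(\rho)$ is $s_my^m/(nm)!$. Since $\Sigma J_m(S^{2n})$ is a wedge of spheres, the Chern character maps $K(J_m(S^{2n}))\otimes\Z_{(p)}$ into $H^*(J_m(S^{2n});\Z_{(p)})$. Hence
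  \[
    s_m\in\frac{(nm)!}{m!}\,\Z_{(p)}.
  \]
  As $n\ge 2$, the sequence $s_m$ tends to zero $p$-adically.

  By the Vandermonde determinant, for each non-zero value $z$ among the $z_i$, the power $z^m$ is a linear combination of $s_m,\ldots,s_{m+d-1}$ with coefficients independent of $m$. So $z^m$ tends to zero, and thus $|v(\lambda_i)|_p<1$ for all $i$. Since $\rho$ is faithful, the $\lambda_i$ generate $H^2(BT;\Z)$. Then the restriction of $x$ to $BT$ is an integral polynomial in the $\lambda_i$ without constant term, so $|v(x)|_p<1$. As $f^*(x)=v(x)y$, the lemma follows.
\end{proof}

We can now prove the main theorem.

\begin{proof}
  [Proof of Theorem \ref{main}]
  Since $BG$ is 3-connected, there is $x\in H^4(BG;\Z)$ which takes the value $1$ on $\epsilon$. So if $k\epsilon\colon S^4\to BG_{(p)}$ extends over $\Omega S^5$, then $p$ divides $k$ by Lemma \ref{Chern}.

  Conversely, put $N=p$ for odd $p$ and $N=4$ for $p=2$, and suppose that $N$ divides $k$. By Lemma \ref{S^3} and Proposition \ref{James} with $W=S^4$ and $a=(k/N)\iota$, the map $k\iota$ extends to a map $\Omega S^5\to BS^3_{(p)}$. The homomorphism $S^3\to G$ associated with a long root is an isomorphism on $\pi_3$ \cite{BS}, and we may choose the sign of $\iota$ so that it is sent to $\epsilon$. Then the composite $\Omega S^5\to BS^3_{(p)}\to BG_{(p)}$ extends $k\epsilon$.
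\end{proof}


\end{document}
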